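\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\pt}{\partial}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\ddb}{\sqrt{-1}\,\partial\overline{\partial}}
\newcommand{\we}{\wedge}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{deligne}{Deligne's theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Entropy and the K\"ahler structure of Hurwitz spaces}
\author{Claude}
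\date{Autonomous unpublished manuscript}


\begin{abstract}
Axelsson, Biswas and Schumacher defined a Weil-Petersson form on the Hurwitz space of simple coverings of a fixed compact Riemann surface $Y$. They showed that it is a K\"ahler form and the curvature of a Quillen metric, that the underlying determinant line bundle extends with a singular hermitian metric to a compactification, and that a power of this bundle gives a projective embedding. We obtain all of this from one explicit formula. The determinant line bundle is the pull-back, under the branch map, of an ample line bundle on a symmetric product of $Y$. Its Quillen metric is the pull-back of a continuous metric, corrected by the relative entropy of the covering. The only estimate needed at the boundary is $x\log x\geq -1$, and no degenerating family of curves has to be considered.
\end{abstract}

\maketitle \tableofcontents

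\section{Introduction}

\subsection{Hurwitz spaces and their Weil-Petersson form}

Since Riemann it has been known that a branched covering of a compact Riemann surface $Y$ can be recovered from its branch points and its monodromy. A covering $X\to Y$ of degree $n$ is called \emph{simple} if none of its fibers has fewer than $n-1$ points. Hurwitz \cite{hu} used the branch points as coordinates on the set of simple coverings of $\PP_1$. His construction was put on an algebraic footing by Fulton \cite{f}, and targets of positive genus are treated in \cite{ghs}. We write $\cH=\cH^{n,b}(Y)$ for the space of isomorphism classes over $Y$ of connected simple coverings of degree $n$ with $b$ branch points, and
$$
\delta:\cH\to \Sym^b(Y)
$$
for the map that sends a covering to its branch divisor. The genus $p$ of $X$ is determined by $n$, $b$ and $Y$, and we assume $p>1$ throughout. For $b=0$ the space $\cH$ is finite, so we also assume $b>0$.

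Axelsson, Biswas and Schumacher \cite{abs} combined the hyperbolic metric of $X$ with a constant curvature form $\omega_Y$ on $Y$, which is the curvature of a hermitian line bundle $\cL$, to define a generalized Weil-Petersson form $\omega^{WP}$ on $\cH$. Its curvature properties were later investigated by Naumann \cite{na}. The main result of \cite{abs} has three parts (Theorems 2, 3 and 4 there, together with the final section).
\begin{enumerate}
\item[(A)] The form $\omega^{WP}$ is a K\"ahler form given by a fiber integral.
\item[(B)] Up to a numerical factor it is the Chern form of the Quillen metric on a determinant line bundle $\lambda$, and also of the Deligne pairing of the relative canonical bundle with the pull-back of $\cL$.
\item[(C)] A power of $\lambda$ extends to a compactification of $\cH$, the Quillen metric extends as a singular hermitian metric, and a power of $\lambda$ embeds $\cH$ into a projective space.
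\end{enumerate}
In \cite{abs}, part (B) is deduced from the curvature formula of Bismut, Gillet and Soul\'e \cite{bgs}. The deepest part is (C), which is obtained by adapting Schumacher's work \cite{sch} on moduli of canonically polarized manifolds. That argument extends the curvature of the relative canonical bundle over a degenerating family, then extends the fiber integral as a positive current, then extends the line bundle (see also \cite{sch15}), and finally applies an analytic embedding criterion.

\subsection{Outline of the results}

We prove (A), (B) and (C), for $Y$ of any genus, without any of these four steps. To a covering $\beta:X\to Y$, with hyperbolic area form $\omega_X$, we attach its relative entropy
$$
\Phi=\int_X J\log J\;\omega_X,\qquad\text{where } \beta^*\omega_Y=J\,\omega_X .
$$
If $y_1,\dots,y_b$ are the branch points, then the Poincar\'e-Lelong formula gives
$$
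\omega^{WP}=2\pi\sum_{j=1}^b y_j^*\omega_Y-\ddb\Phi .
$$
This identity and (A) make up Theorem~\ref{th:kaehler}. The lines $\cL_{y_1}\otimes\dots\otimes\cL_{y_b}$ form an ample line bundle $\cN$ on $\Sym^b(Y)$ with a continuous metric $k_\cN$. In Theorem~\ref{th:bundle} we construct an isometry
$$
(\lambda,h^Q)\simeq\big(\delta^*\cN,\;e^{\Phi/2\pi}\,\delta^*k_\cN\big),
$$
which yields (B). Part (C) can be read off from the right-hand side (Theorem~\ref{th:embed}). The map $\delta$ extends to a finite map on a compactification, so $\lambda$ extends as an ample bundle. The function $\Phi$ is bounded below, so the metric extends as well. The conclusion is somewhat stronger than (C): the bundle $\lambda$ itself extends, and a power of it embeds the whole compactification.

No statement of \cite{abs} or \cite{sch} is assumed. We use the Riemann existence theorem, two classical extension theorems of Grauert and Remmert, and basic facts on ampleness. Quillen metrics enter only through Deligne's comparison \cite{de} with the metric on his pairing, which takes the place of \cite{bgs}. It is a general statement about smooth curves and contains no information on boundary behavior.

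Several ingredients are known. Lemma~\ref{le:ell} is due to Wolpert \cite{wo} and Schumacher \cite{sch93,sch}, and the fiber integral formula is obtained by the computation of \cite{abs}, written in an adapted coframe. Both are included with proofs. The compactification of $\cH$ over the symmetric product is classical. Extending a metric by bounding its weights from above is also the principle followed in \cite{sch}. Entropy is familiar as a change of metric on a Deligne pairing from the theory of the Mabuchi functional \cite{ps,bhj}. The contribution of this note is the pair of formulas above and the proof of (C) that results from them.

\section{Branch points in families}\label{se:fam}

A \emph{family} over a complex manifold $S$ is a holomorphic map
$$
(\beta,f):\cX\to Y\times S
$$
such that $f$ is a proper submersion and each restriction $\beta_s:\cX_s\to Y$ to a fiber of $f$ is a covering of the type considered. We use local coordinates $(z,s)$ on $\cX$ with $f(z,s)=s$, and a local coordinate $w$ on $Y$. The function $\zeta=\pt\beta/\pt z$ has only simple zeros on each fiber. Hence, locally over $S$, its divisor $\cB$ is the sum of $b$ disjoint holomorphic sections $x_1,\dots,x_b$ of $f$. The branch points are the holomorphic maps $y_j=\beta\circ x_j:S\to Y$.

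Let $\Delta\subset\Sym^b(Y)$ be the set of divisors with a multiple point. We recall the standard consequences of the Riemann existence theorem \cite{hu,f,ghs}. The map
$$
\delta:\cH\to\Sym^b(Y)\setminus\Delta
$$
is a finite unbranched covering. In particular $\cH$ is a manifold with local coordinates $y_1,\dots,y_b$. Small open subsets of $\cH$ carry universal families, from which all families are locally induced. Thus a family is \emph{effectively parameterized} precisely when $(y_1,\dots,y_b)$ is an immersion.

Functions and forms that are attached to families compatibly with base change and isomorphisms are therefore defined on $\cH$. A line bundle attached to families in this way is at first only an orbifold bundle, because a covering may have automorphisms. For our bundles this distinction will disappear in Theorem~\ref{th:bundle}.

We fix a hermitian line bundle $(\cL,k)$ on $Y$ with positive curvature form
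$$
\omega_Y=2\pi\,c_1(\cL,k)=\ii h(w)\,dw\we d\ol w .
$$
The choice made in \cite{abs} is a form of constant curvature, with $\cL=\cK_Y^{-1}$, $\deg\cL=1$, or $\cL=\cK_Y$ according as the genus of $Y$ is $0$, $1$, or larger. In genus one we scale the area to $2\pi$, which only multiplies $\omega^{WP}$ by a constant. Our proofs apply to any $(\cL,k)$.

\section{The Weil-Petersson inner product}

\subsection{Horizontal lifts}

The hyperbolic metrics $\omega_{\cX_s}=\ii g\,dz\we d\ol z$ depend smoothly on $s$. We put $\psi=\log g$, write partial derivatives of $\psi$, $g$ and the functions $a,\varphi,\mu$ below as subscripts, and normalize the curvature by
\begin{equation}\label{eq:liou}
\psi_{z\ol z}=g=e^\psi .
\end{equation}
The metric $\|dz\|^2=g^{-1}$ on $\cK_{\cX/S}$ has curvature form $\omega_\cX=\ddb\psi$, which restricts to $\omega_{\cX_s}$ on the fibers. In particular each fiber has area $4\pi(p-1)$.

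All constructions below commute with base change, so hermitian forms on $S$ may be computed on disks in $S$. In this section we therefore take $\dim S=1$. The lift of $\pt_s$ that is $\omega_\cX$-orthogonal to the fibers is
$$
v=\pt_s+a\,\pt_z,\qquad a=-\psi_{s\ol z}/g .
$$
We set
$$
\varphi=\psi_{s\ol s}-g|a|^2,\qquad \mu=a_{\ol z},\qquad U=\pt\beta/\pt s+a\zeta .
$$
Then $\varphi$ is the square of the length of $v$ with respect to $\omega_\cX$, the Beltrami differential $\ol\pt v|_{\cX_s}=\mu\,\pt_z\otimes d\ol z$ represents the Kodaira-Spencer class of $\pt_s$, and $\beta_*v=U\pt_w$. In particular $\varphi$, $|\mu|^2$ and $\|\beta_*v\|^2=(h\circ\beta)|U|^2$ are global functions on $\cX$. With $\theta=dz-a\,ds$ we have
\begin{equation}\label{eq:frame}
\omega_\cX=\ii\big(g\,\theta\we\ol\theta+\varphi\,ds\we d\ol s\big),\qquad
\beta^*dw=\zeta\,\theta+U\,ds .
\end{equation}
Let $\Box=-g^{-1}\pt_z\pt_{\ol z}$ be the Laplacian of the fibers.

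\begin{lemma}\label{le:ell}
The Beltrami differential $\mu$ is harmonic, $(\Box+1)\varphi=|\mu|^2$, and $\varphi\geq0$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:liou} in $s$ gives $g\psi_s=\psi_{sz\ol z}=-(ag)_z$, that is,
$$
\psi_s=-a_z-a\psi_z .
$$
Applying $\pt_{\ol z}$ we get $-ag=-\mu_z-\mu\psi_z-ag$. So $(g\mu)_z=0$, which is harmonicity.

Now choose $z$ so that $\psi_z=0$ at a given point. At that point $a_z=-\psi_s$, $a_{z\ol z}=\mu_z=0$ and $g_{z\ol z}=g^2$, and therefore
\begin{align*}
(\psi_{s\ol s})_{z\ol z}&=g_{s\ol s}=g\psi_{s\ol s}+g|\psi_s|^2,\\
(g|a|^2)_{z\ol z}&=g^2|a|^2+g|\psi_s|^2+g|\mu|^2 .
\end{align*}
Subtraction yields $\varphi_{z\ol z}=g(\varphi-|\mu|^2)$, as claimed. Where $\varphi|_{\cX_s}$ attains its minimum we have $\Box\varphi\leq0$, hence $\varphi\geq|\mu|^2\geq0$.
\end{proof}

\begin{definition}[\cite{abs}]
The Weil-Petersson norm of $\pt_s$ is given by
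$$
G=\int_{\cX_s}(\Box+1)^{-1}(|\mu|^2)\;\beta_s^*\omega_Y+\int_{\cX_s}\|\beta_*v\|^2\,\omega_{\cX_s},
$$
and the Weil-Petersson form is $\omega^{WP}=\ii G\,ds\we d\ol s$.
\end{definition}

By Lemma~\ref{le:ell},
\begin{equation}\label{eq:G}
G=\int_{\cX_s}\varphi\;\beta_s^*\omega_Y+\int_{\cX_s}\|\beta_*v\|^2\,\omega_{\cX_s}.
\end{equation}

\subsection{Definiteness}

\begin{proposition}\label{pr:pos}
The form $\omega^{WP}$ is positive definite for every effectively parameterized family.
\end{proposition}

\begin{proof}
Both terms in \eqref{eq:G} are nonnegative. If $G$ vanishes at $s$, then $U=0$ on $\cX_s$. Since $\zeta$ vanishes at $x_j(s)$, the chain rule gives
$$
\frac{dy_j}{ds}=\frac{\pt\beta}{\pt s}(x_j(s))=U(x_j(s))=0
$$
for all $j$. This is impossible for an effectively parameterized family.
\end{proof}

The last step is an elementary instance of Naumann's observation \cite{na} that $\beta_*v$ represents the deformation class of the covering.

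\section{K\"ahler property and an explicit potential}

Let $J\geq0$ be the smooth function on $\cX$ defined by $\beta_s^*\omega_Y=J\,\omega_{\cX_s}$. Locally
\begin{equation}\label{eq:J}
J=(h\circ\beta)\,|\zeta|^2/g .
\end{equation}
The \emph{entropy} of the family is the function
$$
\Phi(s)=\int_{\cX_s}\log J\;\beta_s^*\omega_Y=\int_{\cX_s}J\log J\;\omega_{\cX_s}.
$$
The function $x\log x$ is continuous on $[0,\infty)$ and at least $-1$. Hence $\Phi$ is continuous, and
\begin{equation}\label{eq:bound}
\Phi\geq-4\pi(p-1).
\end{equation}

\begin{theorem}\label{th:kaehler}
For every family, $\Phi$ is smooth and
\begin{equation}\label{eq:pot}
\omega^{WP}=\int_{\cX/S}\omega_\cX\we\beta^*\omega_Y=2\pi\sum_{j=1}^b y_j^*\omega_Y-\ddb\Phi .
\end{equation}
In particular $\omega^{WP}$ is a K\"ahler form on $\cH$.
\end{theorem}

\begin{proof}
For the first equality we may assume $\dim S=1$. By \eqref{eq:frame},
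$$
\omega_\cX\we\beta^*\omega_Y=(h\circ\beta)\big(\varphi|\zeta|^2+g|U|^2\big)\,\ii dz\we d\ol z\we\ii ds\we d\ol s ,
$$
and integration over the fibers gives \eqref{eq:G}.

Now let $S$ be arbitrary. The Poincar\'e-Lelong formula, applied to \eqref{eq:J}, gives the equation of currents
$$
\ddb\log J=2\pi[\cB]+\beta^*(\ddb\log h)-\omega_\cX .
$$
We multiply by the closed form $\beta^*\omega_Y$. The middle term drops out because $\dim Y=1$, and we are left with
$$
\ddb\big(\log J\cdot\beta^*\omega_Y\big)=2\pi[\cB]\we\beta^*\omega_Y-\omega_\cX\we\beta^*\omega_Y .
$$
Push-forward by the proper map $f$ commutes with $\pt\ol\pt$. It sends $\log J\cdot\beta^*\omega_Y$ to $\Phi$, and $[\cB]\we\beta^*\omega_Y$ to $\sum x_j^*\beta^*\omega_Y=\sum y_j^*\omega_Y$. This proves the second equality for currents. Thus $\ddb\Phi$ is smooth, and so is $\Phi$ by elliptic regularity. The form \eqref{eq:pot} is closed, and it is positive on $\cH$ by Proposition~\ref{pr:pos}.
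\end{proof}

\section{Hurwitz spaces over the symmetric product}

Let $\cN$ be the line bundle on the projective manifold $\Sym^b(Y)$ whose fiber at $y_1+\dots+y_b$ is $\cL_{y_1}\otimes\dots\otimes\cL_{y_b}$. Explicitly, a nonzero meromorphic section $t$ of $\cL$ defines a frame
$$
N(t)=t(y_1)\otimes\dots\otimes t(y_b)
$$
on the open set of divisors disjoint from $\dv t$. These open sets cover $\Sym^b(Y)$, and the transition functions $\prod_j(t'/t)(y_j)$ are symmetric, hence holomorphic on $\Sym^b(Y)$. The formula
$$
\|N(t)\|^2=\prod_j\|t(y_j)\|^2
$$
defines a continuous metric $k_\cN$ on $\cN$. Outside $\Delta$ it is smooth, with curvature form $\sum y_j^*\omega_Y$.

\begin{lemma}\label{le:comp}
There is a normal projective variety $\ol\cH$, possibly disconnected, that contains $\cH$ as a dense Zariski open subset and to which $\delta$ extends as a finite map $\ol\delta:\ol\cH\to\Sym^b(Y)$. The line bundle $\ol\delta{}^*\cN$ is ample.
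\end{lemma}

\begin{proof}
By a theorem of Grauert and Remmert \cite[Exp.~XII, Th.~5.4]{sga}, a finite unbranched covering of the complement of a nowhere dense analytic set in a complex manifold extends to a finite map from a normal complex space, in which the given covering is dense. Applied to $\delta$ this gives $\ol\delta$, with $\ol\cH\setminus\cH=\ol\delta{}^{-1}(\Delta)$. By GAGA, a complex space finite over a projective variety is projective.

Ampleness is preserved by pull-back under finite maps, and it can be tested after pull-back under a finite surjective map \cite[1.2.13, 1.2.28]{laz}. The pull-back of $\cN$ to $Y^b$ is the ample bundle $\cL\boxtimes\dots\boxtimes\cL$. Hence $\cN$ is ample, and so is $\ol\delta{}^*\cN$.
\end{proof}

\section{Deligne pairing and Quillen metric}

We recall the definitions from \cite[\S6]{de}; see also \cite[\S2]{fw}. Let $A_1,A_2$ be hermitian line bundles on a smooth proper family of curves $f:\cX\to S$. The line bundle $\langle A_1,A_2\rangle$ on $S$ has local frames $\langle l_1,l_2\rangle$, where the $l_i$ are meromorphic sections of $A_i$ whose divisors are disjoint and finite over $S$. For a meromorphic function $r$ one has
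\begin{equation}\label{eq:rel}
\langle l_1,r\,l_2\rangle=r(\dv l_1)\,\langle l_1,l_2\rangle
\end{equation}
whenever both symbols are defined, and similarly in the first entry. Here $r(\sum m_iP_i)=\prod r(P_i)^{m_i}$ on each fiber. Deligne's metric is given at $s\in S$ by
\begin{equation}\label{eq:norm}
\log\|\langle l_1,l_2\rangle\|^2=\sum_{x\in\cX_s}\operatorname{ord}_x(l_1)\log\|l_2(x)\|^2+\int_{\cX_s}\log\|l_1\|^2\,c_1(A_2).
\end{equation}

Write $\lambda(A)=\det R^\bullet f_*A$, extended multiplicatively to virtual bundles. Given a metric on $\cK_{\cX/S}$, these determinants carry Quillen metrics. We quote the following result from \cite[\S7 and Th.~11.4]{de}; see also \cite{bsw,bs}.

\begin{deligne}
There is a canonical isomorphism
$$
\lambda\big((A_1-\cO_\cX)\otimes(A_2-\cO_\cX)\big)\simeq\langle A_1,A_2\rangle,
$$
compatible with base change. It takes the Quillen metric to the metric \eqref{eq:norm}, up to a positive constant that depends only on the genus and the degrees.
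\end{deligne}

The theorem is usually stated for algebraic families. It applies to holomorphic ones because these, with their line bundles, are locally induced from algebraic families, and the assertion on metrics is fiberwise.

As in \cite{abs}, for a family of coverings we put
$$
\cE=(\cK_{\cX/S}-\cO_\cX)\otimes(\beta^*\cL-\cO_\cX),\qquad\lambda=\lambda(\cE).
$$
We denote by $h^Q$ the Quillen metric on $\lambda$, and by $h^D$ the metric on $\langle\cK_{\cX/S},\beta^*\cL\rangle$. Both are formed with the hyperbolic metrics and $k$.

\begin{theorem}\label{th:bundle}
There are holomorphic isometries
$$
(\lambda,h^Q)\simeq\big(\langle\cK_{\cX/S},\beta^*\cL\rangle,h^D\big)\simeq\big(\delta^*\cN,\;e^{\Phi/2\pi}\,\delta^*k_\cN\big),
$$
compatible with base change and with isomorphisms of families. Consequently all three are hermitian line bundles on the manifold $\cH$, and their Chern form is $\omega^{WP}/4\pi^2$.
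\end{theorem}

\begin{proof}
The first isometry is Deligne's isomorphism multiplied by a constant. For the second, fix a meromorphic one-form $\alpha\neq0$ on $Y$, and give $\cK_Y$ the metric $\|dw\|^2=h^{-1}$. Regard $\beta^*\alpha$ as a section of $\cK_{\cX/S}$. By \eqref{eq:J},
\begin{equation}\label{eq:alpha}
\dv(\beta^*\alpha)=\beta^*\dv\alpha+\cB,\qquad\|\beta^*\alpha\|^2=J\cdot\big(\|\alpha\|^2\circ\beta\big).
\end{equation}
Near a given point of $S$, choose a meromorphic section $t$ of $\cL$ whose divisor avoids $\dv\alpha$ and the branch points. Then $\langle\beta^*\alpha,\beta^*t\rangle$ is a local frame of the Deligne pairing. On the single curve $Y$ we also have the nonzero element $\langle\alpha,t\rangle$ of the fixed hermitian line $\langle\cK_Y,\cL\rangle$. Consider the assignment
\begin{equation}\label{eq:iso}
\langle\beta^*\alpha,\beta^*t\rangle\longmapsto\langle\alpha,t\rangle^{\otimes n}\otimes\delta^*N(t).
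\end{equation}
If $t$ is replaced by another such section $rt$, then by \eqref{eq:rel} and \eqref{eq:alpha} both sides are multiplied by $r(\dv\alpha)^n\prod_jr(y_j)$. So \eqref{eq:iso} defines an isomorphism
$$
\langle\cK_{\cX/S},\beta^*\cL\rangle\simeq\langle\cK_Y,\cL\rangle^{\otimes n}\otimes\delta^*\cN .
$$
It is compatible with base change and with isomorphisms of families, since these preserve $\beta^*\alpha$ and $\beta^*t$.

To compare the metrics, insert \eqref{eq:alpha} into \eqref{eq:norm}, with $c_1(\beta^*\cL)=\beta^*\omega_Y/2\pi$. The terms $\beta^*\dv\alpha$ and $\|\alpha\|^2\circ\beta$ together contribute $n$ times the expression \eqref{eq:norm} for $\langle\alpha,t\rangle$, because $\beta_s$ has degree $n$. The divisor $\cB$ contributes $\sum\log\|t(y_j)\|^2$, and the factor $J$ contributes $\Phi/2\pi$. Thus
$$
\log\|\langle\beta^*\alpha,\beta^*t\rangle\|^2=n\log\|\langle\alpha,t\rangle\|^2+\log\|\delta^*N(t)\|^2+\frac{\Phi}{2\pi}.
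$$
Trivializing $\langle\cK_Y,\cL\rangle$ by a fixed unit vector, we obtain the second isometry.

The third bundle is defined on $\cH$ itself, hence so are the other two. Its curvature form is $\sum y_j^*\omega_Y-\ddb\Phi/2\pi$, which equals $\omega^{WP}/2\pi$ by \eqref{eq:pot}.
\end{proof}

\section{Extension to the boundary and projective embedding}

\begin{theorem}\label{th:embed}
The determinant line bundle $\lambda$ extends to an ample line bundle $\ol\lambda$ on the compactification $\ol\cH$. The Quillen metric extends to a singular hermitian metric on $\ol\lambda$ with plurisubharmonic local weights, so that $\omega^{WP}$ extends as a closed positive current. For all large $m$, the sections of $\ol\lambda{}^{\otimes m}$ embed $\ol\cH$, and in particular $\cH$, into a projective space.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:bundle}, the bundle $\ol\lambda=\ol\delta{}^*\cN$ extends $\lambda$. It is ample by Lemma~\ref{le:comp}, which proves the first and the last assertion.

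Let $\sigma$ be a holomorphic frame of $\ol\lambda$ on an open set $V\subset\ol\cH$, and let $\chi=-\log h^Q(\sigma,\sigma)$ be the corresponding weight on $V\cap\cH$. It is plurisubharmonic because $\ddb\chi=\omega^{WP}/2\pi$. The weight $\chi_0$ of $\ol\delta{}^*k_\cN$ in the same frame is continuous on all of $V$. By Theorem~\ref{th:bundle} and \eqref{eq:bound},
$$
\chi=\chi_0-\frac{\Phi}{2\pi}\leq\chi_0+2(p-1).
$$
So $\chi$ is bounded above near every point of $V$.

On a normal complex space, a plurisubharmonic function that is defined outside a nowhere dense analytic set, and is locally bounded above near that set, extends plurisubharmonically by taking upper limits (\cite{gr}; see also \cite[Th.~1.7]{dem}). This applies to $\chi$. A change of frame adds to $\chi$ the continuous function $-\log|r|^2$, with $r$ a holomorphic unit, and this commutes with upper limits. The extended weights therefore define a singular hermitian metric on $\ol\lambda$. The currents $2\pi\ddb\chi$ patch together to the required extension of $\omega^{WP}$.
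\end{proof}

\begin{remark}
The formula for $\chi$ also describes the singularities of the extended metric. If $Y$ has genus at least two and $\omega_Y$ is hyperbolic, then $J\leq1$ by the Schwarz lemma. Hence $\Phi\leq0$, and the weights are locally bounded on $\ol\cH$.

For $Y=\PP_1$ they are not. Fix a covering $\beta_0$, viewed as a meromorphic function, and consider the coverings $\tau\beta_0$ for $\tau\to0$. Their densities $J$ tend to zero away from the poles of $\beta_0$, while $\int J\,\omega_X$ is a positive constant. They are therefore not uniformly integrable along any sequence $\tau\to0$, and this forces $\Phi\to+\infty$.
\end{remark}

\end{document}
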